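\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Cooling a nanodiamond in a Paul trap with the least possible light:\\ Towards sub-millikelvin sources for matter-wave interferometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interferometry with levitated nanodiamonds could test quantum mechanics, and eventually its relation to gravity, at new mass scales. Feldman et al.\ have trapped a nanodiamond at $10^{-8}$\,mbar and, at a higher pressure, cooled one mode to 570\,mK. Their planned interferometer needs 0.5\,mK. Feedback cooling improves with the amount of detection light, but diamond absorbs this light and heats up.

In this work we determine the lowest temperature that position measurement and feedback can reach with a given light dose $N$, when the trap voltage may follow any waveform within its normal amplitude. Under the usual drive the temperature falls at best as $1/N$. We prove that for small doses the optimum is $(n+\frac12)^2=1/4\eta+cD/N$. Here $n$ is the phonon number, $\eta$ the detection efficiency, $D$ the strength of Gaussian force noise, and $c=1.78523\ldots$ an explicit constant. The limit is attained by expanding the motion, measuring it with one flash, and compressing it again. For a 40\,nm diamond at $10^{-8}$\,mbar and an assumed $\eta=10^{-3}$, we predict cooling from 570\,mK to 0.12\,mK within 0.15\,ms, with about 0.2\,K of internal heating. Under the usual drive the same light cannot give less than about 14\,mK. The work is theoretical and reports no measurement or simulation.
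\end{abstract}

\section{Introduction}

Placing a solid object in a spatial superposition would test quantum mechanics far from the domain in which it was established. Two such objects might also reveal whether gravity can generate entanglement \cite{Bose}. One route is a Stern--Gerlach interferometer (SGI) acting on a nanodiamond (ND) that carries a single spin \cite{Margalit}. Its input must be a cold particle in ultra-high vacuum (UHV).

Silica particles have been feedback-cooled to the ground state in optical tweezers \cite{Magrini} and to a few millikelvin in a Paul trap \cite{Dania}. Diamond lags well behind. The lowest center-of-mass temperatures known to us are about 1\,K \cite{Jin}, 600\,mK \cite{Hsu}, and the 570\,mK of Feldman et al.\ \cite{Feldman}, who estimate that a short SGI requires 0.5\,mK. More light would help, but absorption can destroy an ND \cite{Rahman,Frangeskou}. In UHV the particle loses heat very slowly, so the relevant resource in a short cooling sequence is the total light dose.

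The standard theoretical benchmarks are optimal steady-state feedback \cite{Doherty,Magrini} and pulsed cooling by measurement \cite{Vanner}. It is also well known that amplifying the motion helps a poor detector. This idea has been used for conditional squeezing \cite{Szorkovszky}, state tomography \cite{Warszawski,Delaney} and impulse sensing \cite{Skrabulis}. Loops of expansion and recompression were proposed in \cite{Weiss}. Inverted potentials have been used to expand, squeeze and feedback-stabilize levitated particles \cite{Tomassi,Kremer,Dago}, and bang-bang stiffness control is familiar from \cite{Stefanatos}. We borrow all of these ingredients. Two recent papers derive related limits. Sabbagh et al.\ \cite{Sabbagh} optimize the measured quadrature at fixed detector strength. Odajima et al.\ \cite{Odajima} bound the temperature reachable with limited stiffness and an error-free velocity measurement. Neither treats a limited supply of light.

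Here we optimize the trap waveform, the illumination and the feedback together. We obtain a lower bound on the temperature that covers every adaptive choice of the three, and a sequence that attains it at small dose. To our knowledge the resulting law, its constant, and its optimality are new. Section~\ref{sec:results} states the results and applies them to the trap of \cite{Feldman}. The proofs are in the appendices.

\section{Setup}

\subsection{Paul Trap Drive}

We consider one mode of an ND of mass $m$, with Hamiltonian
\begin{equation}
H=\frac{p^2}{2m}+\frac{m\lambda^2}{2}K(t)x^2-F(t)x,\qquad |K(t)|\le1 .
\end{equation}
Here $F$ is the feedback force, and $\lambda^2$ is the curvature at the peak electrode voltage. The normal drive is $K=\cos\Omega t$, with $\lambda^2=q\Omega^2/2$ for Mathieu parameter $q$. Holding the voltage at either extreme gives a confining potential, $K=1$, or an inverted one, $K=-1$. We make no pseudopotential approximation. Unless units are shown, time is measured in $1/\lambda$ and length in $\sqrt{\hbar/m\lambda}$, with $\hbar=m=1$.

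Let $u(t)$ be the Floquet solution of $\ddot u+Ku=0$ for the normal drive, normalized by $\mathrm{Im}(\bar u\dot u)=1$. Writing $x=X\,\mathrm{Re}\,u+P\,\mathrm{Im}\,u$ and $p=X\,\mathrm{Re}\,\dot u+P\,\mathrm{Im}\,\dot u$ defines conserved canonical quadratures $X,P$ \cite{Leibfried}. The phonon number is given by $n+\frac12=\frac12\langle X^2+P^2\rangle$. We quote it as a temperature through $k_BT=\hbar\omega(n+\frac12)$, with $\omega$ the secular frequency. Two constants of the drive will be needed:
\begin{equation}
U^2=\max_t|u|^2,\qquad \mu=\max_t\,(|u|^2+|\dot u|^2)\ge2 .
\end{equation}
The particle starts in a thermal state with $n+\frac12=\nu_0$. The eigenvalues of its covariance matrix then lie between $\nu_0/\mu$ and $\mu\nu_0$.

\subsection{Optical Detection and Vacuum}

The homodyne signal is $\sqrt{\kappa(t)}\,x$ plus unit white noise, with $\kappa$ proportional to the laser intensity. At detection efficiency $\eta$, photon recoil makes $\langle p^2\rangle$ grow at the rate $\kappa/4\eta$. Gas and electrode noise add a white force, taken to be Gaussian, that makes it grow at the rate $D$. Gas friction is negligible on the time scales considered. The state conditioned on the signal stays Gaussian, and its covariance $\Sigma$ obeys \cite{Doherty}
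\begin{equation}\label{eq:riccati}
\dot\Sigma=A\Sigma+\Sigma A^T+\Big(D+\frac{\kappa}{4\eta}\Big)e_pe_p^T-\kappa\,\Sigma e_xe_x^T\Sigma,
\qquad A=\begin{pmatrix}0&1\\-K&0\end{pmatrix}.
\end{equation}
The force $F$ moves only the conditional mean.

A \emph{protocol} is any choice of $K(t)$, $\kappa(t)\ge0$, $F(t)$ and a finite end time $\tau$, at which the normal drive resumes. All four may depend on the past signal. It has \emph{dose} at most $N$ if $\int_0^\tau\kappa\,dt\le N$ in every run. The dose is proportional to the energy absorbed by the ND. In laboratory units,
\begin{equation}
D=\frac{S_F}{\hbar m\lambda^2},\qquad N=\frac{\hbar}{m\lambda\Delta^2},
\end{equation}
where $S_F$ is the two-sided force noise density and $\Delta$ is the precision with which the dose would locate a particle at rest.

\section{Cooling at a Fixed Light Dose}\label{sec:results}

\subsection{Standard Feedback Cooling}

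Two bounds describe the existing methods (Appendix~\ref{app:A}). If $\kappa\le\kappa_{\max}$ at all times, no protocol cools below
\begin{equation}\label{eq:lqg}
n+\tfrac12=\sqrt{\frac1{4\eta}+\frac{D}{\kappa_{\max}}}\,.
\end{equation}
This is the familiar limit of steady-state feedback. If instead the dose is limited and the normal drive is left running, then
\begin{equation}\label{eq:static}
n+\tfrac12\ge\frac{1}{1/\nu_0+U^2N/2}\,.
\end{equation}
Equation~\eqref{eq:static} covers continuous and pulsed light alike, and it holds even in a perfect vacuum.

\subsection{The Dose Limit}

Control of the waveform removes the restriction \eqref{eq:static}. Let $\zeta=0.99967\ldots$ be the unique root in $(0,1)$ of
\begin{equation}\label{eq:zeta}
\artanh\zeta+\arctan\zeta-2\zeta=\pi ,
\end{equation}
and define
\begin{equation}\label{eq:main}
c=\zeta+\arccot\zeta=1.78523\ldots,\qquad
\boxed{\ \nu_*=\sqrt{\frac1{4\eta}+\frac{cD}{N}}\ }
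\end{equation}
Our main result consists of two statements.

\medskip
\noindent\textbf{Lower bound} (Appendix~\ref{app:B}). \emph{If the initial state is hot, $\nu_0\ge\mu(\nu_*+2D)$, then every protocol of dose at most $N$ ends with}
\begin{equation}\label{eq:lower}
n+\tfrac12\ge\frac{\nu_*-\mu D}{1+5\sqrt{DN}}\,.
\end{equation}

\noindent\textbf{Attainment} (Appendix~\ref{app:C}). \emph{There is a numerical constant $C$ with the following property. If $N\nu_*\le1$, then for every $\nu_0$ and every $\epsilon>0$, a protocol with one flash of dose $N$ ends with}
\begin{equation}\label{eq:upper}
n+\tfrac12\le\nu_*+C\mu D+\epsilon .
\end{equation}

Since $D/\nu_*\le\sqrt{DN/c}$, the optimum equals $\nu_*$ up to a relative error of order $\mu\sqrt{DN}$. When force noise dominates the first term of \eqref{eq:main}, the result in laboratory units is
\begin{equation}
k_BT=\omega\,\Delta\sqrt{cS_F/\lambda}\,.
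\end{equation}
The temperature is thus linear in the imprecision $\Delta$, whereas \eqref{eq:static} is quadratic in it. For a sufficiently hot start, the gain over \eqref{eq:static} is about $2/(U^2N\nu_*)$, which grows without bound as the dose decreases. For $D=0$, an arbitrarily small dose approaches the efficiency limit $n+\frac12=1/(2\sqrt\eta)$.

\subsection{Single-Flash Cooling}\label{sec:flash}

The waveform that attains $c$ exactly is self-similar. A simpler one replaces $c$ by $c_0=1+\pi/4=1.78540\ldots$, which changes the temperature by less than one part in $10^4$. It has four steps.
\begin{enumerate}
\item \emph{Expansion.} Hold $K=-1$ for a time $t_1$. A weak guide beam of constant strength $\kappa_0\ge0$ may be on, so that feedback can keep the particle near the top of the potential.
\item \emph{Flash.} Hold $K=1$ for a time $\pi/2$. Apply a flash of dose $N_f$, symmetric about the middle of this interval, which we call $t=0$.
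\item \emph{Compression.} Hold $K=-1$ in the dark for a time $\ln G$, with $G\ge1$. Use $F$ to cancel the conditional mean.
\item \emph{Matching.} Use one more inverted interval and one confining interval to match the state to the normal drive, and restart that drive.
\end{enumerate}

The mechanism is as follows. The expansion shrinks one quadrature without any light, until force noise stops it at a variance of order $D$. The flash measures the other quadrature, leaving a variance $1/N$. The phase-space area is then of order $\sqrt{D/N}$, and the compression converts this thin ellipse into a circle of about the same area.

Quantitatively, let $N_e=\int\kappa\cos^2t\,dt$, integrated over the flash. Appendix~\ref{app:C} shows that
\begin{equation}\label{eq:simple}
n+\tfrac12\le\frac12\Big(G^2a_1+\frac{a_2}{G^2}\Big)+\frac32\mu D,
\end{equation}
where
\begin{equation}
a_1=c_0D+\frac{N_e}{4\eta}+\frac{\kappa_0}{16\eta}+\mu\nu_0e^{-2t_1},\qquad
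a_2=\frac1{N_e}+\frac{N_f}{8\eta}.
\end{equation}
The best choice is $G^4=a_2/a_1$, for which the first term of \eqref{eq:simple} equals $\sqrt{a_1a_2}$. The flash need not be short. If it fills all of step 2 at constant intensity, then $N_e=(\frac12+\frac1\pi)N_f\approx0.82N_f$.

\subsection{Keeping the Particle in the Beam}

In the dark, the position uncertainty would grow exponentially and leave the linear range of the detector. With the guide beam on, throughout step 1,
\begin{equation}\label{eq:guide}
\Sigma_{xx}\le\mu\nu_0+\frac{2}{\kappa_0}+\frac14\Big(D+\frac{\kappa_0}{4\eta}\Big).
\end{equation}
The extra dose $\kappa_0t_1$ is only logarithmic in $\nu_0$, because $t_1$ need only make $\mu\nu_0e^{-2t_1}$ small compared with $D$. A logarithmic cost is unavoidable. Any protocol with $\Sigma_{xx}\le\ell^2$ whenever the light is on requires
\begin{equation}\label{eq:log}
N\ge\frac{2}{\ell^2}\ln\frac{\nu_0}{n+\frac12}\,.
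\end{equation}

\subsection{Operation in UHV}

We now evaluate these formulas for the 40\,nm diameter ND intended for the SGI of \cite{Feldman}, with $m=1.18\times10^{-19}$\,kg, starting at 570\,mK. We take the axial mode with $\Omega/2\pi=50$\,kHz and $q=0.35$, within the frequency range of that experiment. This gives $\lambda=1.31\times10^5\,\mathrm{s^{-1}}$, $\omega/2\pi\approx6.2$\,kHz, $U^2\approx\mu\approx5$ and $\nu_0=1.9\times10^6$.

We assume that nitrogen at $P_g=10^{-8}$\,mbar and $T_g=300$\,K dominates the force noise. Epstein's drag formula \cite{Epstein}, for particle radius $r_p$ and mean molecular speed $\bar v=476$\,m/s, gives
\begin{equation}
S_F=2k_BT_g\Big(1+\frac\pi8\Big)\frac{32\,r_p^2P_g}{3\bar v}=1.03\times10^{-43}\,\mathrm{N^2s},\qquad D=0.48 .
\end{equation}
At 1560\,nm the Rayleigh cross section is $5.2\times10^{-20}\,\mathrm{m^2}$. The intensity $165\,\mathrm{W/mm^2}$ tested in \cite{Feldman} therefore scatters $\Gamma_s=6.8\times10^7$ photons per second. For motion perpendicular to the beam and its polarization, the measurement strength is $\frac85\eta k^2\Gamma_s$, with $k$ the optical wave number \cite{Tebbenjohanns}. The efficiency is not reported in \cite{Feldman}, and we assume $\eta=10^{-3}$. Using this beam as the guide gives $\kappa_0=9.2\times10^{-8}$.

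We choose $t_1=10$ ($76\,\mu$s) and a flash 50 times brighter than the guide, filling step 2 ($12\,\mu$s). For a $10\,\mu$m beam the flash power is about 0.65\,W. Then
\begin{equation}
N_e=5.9\times10^{-6},\qquad a_1=0.88,\qquad a_2=1.7\times10^5,\qquad G=21,
\end{equation}
and \eqref{eq:simple} gives $n\lesssim390$, or 0.12\,mK. The sequence lasts less than 0.15\,ms, and \eqref{eq:guide} keeps the position uncertainty during the expansion below $0.5\,\mu$m. The total dose, including the guide, is $N=8.1\times10^{-6}$, a fluence of $0.11\,\mathrm{J/mm^2}$. Table~\ref{tab} compares the alternatives.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\hline
Method & Light & Temperature & Eq.\\
\hline
Steady-state feedback & $165\,\mathrm{W/mm^2}$, continuous & $\ge0.68$\,mK & \eqref{eq:lqg}\\
Normal drive, any light schedule & $0.11\,\mathrm{J/mm^2}$ & $\ge14$\,mK & \eqref{eq:static}\\
Single-flash sequence & $0.11\,\mathrm{J/mm^2}$ & $\le0.12$\,mK & \eqref{eq:simple}\\
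Any protocol & $0.11\,\mathrm{J/mm^2}$ & $\ge0.095$\,mK & \eqref{eq:lower}\\
\hline
\end{tabular}
\caption{Calculated limits for a 40\,nm ND at $10^{-8}$\,mbar with $\eta=10^{-3}$. The SGI requirement is 0.5\,mK.}
\label{tab}
\end{table}

\section{Discussion}

\subsection{Significance}

In the example, the single-flash sequence is about 120 times colder than anything the normal drive allows with the same light. It is within about 25\% of the limit for all protocols. It also ends a factor of four below the SGI requirement, which continuous feedback at $165\,\mathrm{W/mm^2}$ would miss. Gas heating then keeps the mean temperature below 0.5\,mK for about 12\,ms, much longer than the planned $100\,\mu$s interferometer.

\subsection{Laser Heating and Peak Intensity}

We take the absorption coefficient $0.03\,\mathrm{cm^{-1}}$ of standard diamond \cite{Frangeskou} and a heat capacity of $1.8\,\mathrm{MJ\,m^{-3}K^{-1}}$. One sequence then warms the ND by about 0.2\,K. For continuous illumination at $165\,\mathrm{W/mm^2}$, Ref.~\cite{Feldman} estimates an internal temperature of 500\,K.

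The method saves dose, but it does not lower the peak intensity needed, since \eqref{eq:lqg} applies to every waveform. A flash filling step 2 comes within a factor $\sqrt{c_0/(\pi/4+1/2)}\approx1.18$ of that bound. Thus $12\,\mu$s of light does nearly as well as continuous illumination at the same high intensity.

\subsection{Stability Requirements}

The saving in light is paid for in electrical precision. The following are estimates for the example. A timing error $\vartheta$ at the end of step 2 multiplies the energy by about $1+G^4\vartheta^2/2$, so a 10\% penalty corresponds to 8\,ns. A stray force that varies between runs by $2.5\times10^{-20}$\,N costs a similar amount. This is 7\,mV/m at a charge-to-mass ratio of 30\,C/kg; such fluctuations are studied in \cite{Seta}. The feedback must cancel the measured offset with a relative accuracy of about $10^{-4}$. The timing and feedback tolerances relax for smaller $G$, at the cost given by \eqref{eq:simple}.

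The optical gradient force supplies about 7\% of the curvature during the flash. It must be counted in $K$, and the voltage reduced accordingly.

\subsection{Limitations}

These results are predictions, and they do not replace 570\,mK as a measured value. They assume a harmonic potential, linear homodyne detection with coherent light, and white noise.

In UHV the gas force consists of discrete kicks and is not Gaussian. The upper bounds are unaffected, because our protocols are linear and their mean energy depends only on $S_F$. The bound \eqref{eq:static} is also unaffected, since it holds even if the force is known to the controller. For non-Gaussian noise, however, \eqref{eq:lqg} and \eqref{eq:lower} are established only for linear feedback with predetermined $K$ and $\kappa$.

Only one mode is cooled. In an axially symmetric trap the radial curvature is $-K/2$, so the radial modes are confined during expansion and compression. They are amplified by a bounded factor in the remaining steps.

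\section{Outlook}

A first test needs a programmable electrode voltage and a gated detection beam. At modest $G$, a measured temperature below \eqref{eq:static} would already demonstrate the effect. The same sequence should become more useful as the vacuum improves. When gas noise dominates, the dose needed for a given temperature is proportional to the pressure, whereas the dose required by \eqref{eq:static} does not fall at all. The gain continues until the cost \eqref{eq:log} or the efficiency limit takes over. Cooling all three translations with one waveform, and extending the method to the librations of the ND, remain open.

\appendix

\section{Covariance identities and benchmarks}\label{app:A}

\paragraph{A variational formula.}
We use the duality between filtering and control \cite{Kalman}. Fix one run, so that $K$ and $\kappa$ are given functions. For a complex function $y(t)$, let $f$ solve
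\begin{equation}\label{eq:f}
\ddot f+Kf=\kappa y,
\end{equation}
and set $\xi=(-\dot f,f)^T$ and $E=\xi^\dagger\Sigma\xi$. Then $\dot\xi=-A^T\xi-\kappa y\,e_x$, and \eqref{eq:riccati} gives
\[
\dot E=\Big(D+\frac\kappa{4\eta}\Big)|f|^2+\kappa|y|^2-\kappa\,|y+e_x^T\Sigma\xi|^2 .
\]
Hence, for prescribed final values of $f$ and $\dot f$,
\begin{equation}\label{eq:var}
E(\tau)=\min_y\Big\{E(0)+\int_0^\tau\Big[\Big(D+\frac\kappa{4\eta}\Big)|f|^2+\kappa|y|^2\Big]dt\Big\}.
\end{equation}
The minimum is attained by integrating \eqref{eq:f} backwards with $y=-e_x^T\Sigma\xi$.

If the final values are $(u,\dot u)$, up to a common phase, then $E(\tau)$ is the sum of the conditional variances of $X$ and $P$. So $2n+1$ is at least the average of $E(\tau)$ over runs, with equality when the conditional mean vanishes. A lower bound on $E(\tau)$ valid for all $K$ and $\kappa$ therefore covers adaptive protocols.

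\paragraph{Proof of \eqref{eq:lqg} and \eqref{eq:log}.}
Equation~\eqref{eq:riccati} implies
\[
\frac{d}{dt}\det\Sigma=\Sigma_{xx}\Big(D+\frac{\kappa}{4\eta}-\kappa\det\Sigma\Big).
\]
The determinant cannot decrease while it is at or below $1/4\eta+D/\kappa_{\max}$. Since $E(\tau)\ge2\sqrt{\det\Sigma}$, this proves \eqref{eq:lqg} for any initial state above that level. The same equation gives $d\ln\det\Sigma/dt\ge-\kappa\ell^2$, and integrating from $\det\Sigma=\nu_0^2$ proves \eqref{eq:log}.

\paragraph{Proof of \eqref{eq:static}.}
Under the normal drive, let $J$ be the inverse of the covariance matrix of $(X,P)$. Measurement increases $\tr J$ at the rate $\kappa|u|^2$, and force noise can only decrease it. Thus $\tr J\le2/\nu_0+U^2N$. The inequality $\tr J^{-1}\ge4/\tr J$ gives \eqref{eq:static}.

\section{Proof of the lower bound}\label{app:B}

The measurement is most informative when $|f|$ is large. Bounded curvature forces a large $|f|$ to persist, and so to collect force noise in \eqref{eq:var}. We make this precise with an auxiliary function $V$, and then combine the costs.

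\paragraph{Step 1: the function $V$.}
The left side of \eqref{eq:zeta} has derivative $2\zeta^4/(1-\zeta^4)$ and runs from $0$ to $\infty$, so the root is unique. Put $b=c+\pi/2\approx3.356$ and $\alpha_s=\pi-\arctan\zeta$. Then
\begin{equation}\label{eq:b}
b-\alpha_s=\zeta,\qquad b-\artanh\zeta=-\zeta .
\end{equation}
For $g\ge0$ write $(g,v)=r(\sin\alpha,\cos\alpha)$ with $0\le\alpha\le\pi$. Sector I is $\alpha\le\alpha_s$. Sector II is $\alpha\ge\alpha_s$, where $w=-g/v$ lies in $[0,\zeta]$. Define
\[
2V(g,v)=\begin{cases}r^2(b-\alpha)+gv&\text{in I},\\ (v^2-g^2)(b-\artanh w)-gv&\text{in II},\end{cases}
\]
and extend by $V(-g,-v)=V(g,v)$. The partial derivatives are
\[
\begin{array}{lll}
\text{I:}&V_g=g(b-\alpha),&V_v=v(b-\alpha)+g,\\[2pt]
\text{II:}&V_g=-g(b-\artanh w),&V_v=v(b-\artanh w)-g .
\end{array}
\]
By \eqref{eq:b}, both pairs equal $(\zeta g,0)$ on the ray $\alpha=\alpha_s$. Both equal $(0,bv)$ at $g=0$. Since $2V=gV_g+vV_v$, the function $V$ is continuously differentiable.

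In I, $V_v/r$ has $\alpha$-derivative $-(b-\alpha)\sin\alpha$, so it decreases from $b$ to $0$. In II, $-V_v/|v|=b-\artanh w+w$ decreases from $b$ to $0$ as $w$ grows. Thus $gV_v\ge0$ in I and $gV_v\le0$ in II. Moreover, $vV_g-gV_v=-g^2$ in I and $vV_g+gV_v=-g^2$ in II. Therefore
\begin{equation}\label{eq:hjb}
vV_g-KgV_v\ge-g^2\qquad\text{for all }|K|\le1,
\end{equation}
with equality for $K=1$ in I and $K=-1$ in II.

\paragraph{Step 2: three bounds on $V$.}
We claim that
\begin{equation}\label{eq:Vb}
0\le V\le2r^2,\qquad V_v^2\le25V,\qquad V(g,v)+V(g,-v)\ge cg^2 .
\end{equation}
In I, $V/r^2$ has $\alpha$-derivative $-\sin^2\alpha$. It equals $b/2$ at $\alpha=0$, $c/2$ at $\alpha=\pi/2$, and $\zeta^3/[2(1+\zeta^2)]>0.24$ at $\alpha_s$. We have $|V_v|\le br$ for $\alpha\le\pi/2$ and $|V_v|\le r$ for larger $\alpha$, so $V_v^2\le13V$ in I.

In II, $V/v^2$ has $w$-derivative $-w(b-\artanh w)$. It falls from $b/2$ to its minimum $\frac12\tanh b>0.49$, and then rises to $\zeta^3/2$. With $|V_v|\le b|v|$, this proves the first two claims.

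For the third, take $g\ge0$. If both $(g,\pm v)$ lie in I, their angles add to $\pi$ and the sum equals $cr^2$. Otherwise one of them has $\alpha<\pi/4$. For that point $r^2\ge2g^2$, and $V\ge cr^2/2\ge cg^2$.

\paragraph{Step 3: the cost of a large $|f|$.}
Let $f,y$ attain the minimum in \eqref{eq:var}, and define
\[
I=\int_0^\tau|f|^2dt,\quad B=\int_0^\tau\kappa|f|^2dt,\quad Y=\int_0^\tau\kappa|y|^2dt,\quad r_0^2=|f(0)|^2+|\dot f(0)|^2 .
\]
Let $|f|$ be maximal at $t_0$. Choose the constant phase of $f$ and $y$ so that $g=\mathrm{Re}\,f$ satisfies $g(t_0)=\max|f|$. Then $|\ddot g+Kg|\le\kappa|y|$.

For $t\ge t_0$ put $\Phi_+=V(g,\dot g)+\int_{t_0}^tg^2$. Equations~\eqref{eq:hjb} and \eqref{eq:Vb} give $\dot\Phi_+\ge-5\sqrt{\Phi_+}\,\kappa|y|$, and so
\[
\sqrt{V(g(t_0),\dot g(t_0))}\le\sqrt{\Phi_+(\tau)}+\tfrac52\int_{t_0}^\tau\kappa|y|\,dt .
\]
Reversing time, with $\Phi_-=V(g,-\dot g)+\int_t^{t_0}g^2$, gives
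\[
\sqrt{V(g(t_0),-\dot g(t_0))}\le\sqrt{\Phi_-(0)}+\tfrac52\int_0^{t_0}\kappa|y|\,dt .
\]
Now $\Phi_+(\tau)+\Phi_-(0)\le I+2r_0^2+2\mu$, and $\int\kappa|y|\le\sqrt{NY}$ by the Cauchy--Schwarz inequality. The triangle inequality in $\mathbb R^2$ and the last bound in \eqref{eq:Vb} yield
\begin{equation}\label{eq:peak}
\sqrt c\,\max|f|\le\sqrt{I+2r_0^2+2\mu}+\tfrac52\sqrt{NY}.
\end{equation}

\paragraph{Step 4: combining the costs.}
The Wronskian $L=\mathrm{Im}(\bar f\dot f)$ satisfies $\dot L=\kappa\,\mathrm{Im}(\bar fy)$, with $L(\tau)=1$ and $|L(0)|\le r_0^2/2$. Hence
\begin{equation}\label{eq:wr}
\sqrt{BY}\ge1-r_0^2/2 .
\end{equation}
Set $Z=D(I+2r_0^2+2\mu)+B/4\eta$. Since $B\le N\max|f|^2$, Eq.~\eqref{eq:peak} and the triangle inequality give
\[
\nu_*\sqrt B=\sqrt{\frac{cDB}{N}+\frac B{4\eta}}\le\sqrt Z+\tfrac52\sqrt{DNY}.
\]
Multiply by $\sqrt Y$, and use \eqref{eq:wr} and $\sqrt{ZY}\le(Z+Y)/2$:
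\[
\nu_*(1-r_0^2/2)\le\tfrac12(Z+Y)+\tfrac52\sqrt{DN}\,Y .
\]
By \eqref{eq:var}, $Z+Y=E(\tau)-E(0)+2Dr_0^2+2\mu D$ and $Y\le E(\tau)$. The hypothesis on $\nu_0$ gives $E(0)\ge(\nu_*+2D)r_0^2$. The terms in $r_0^2$ then cancel, leaving
\[
\nu_*\le\tfrac12E(\tau)\big(1+5\sqrt{DN}\big)+\mu D .
\]
This holds in every run, and averaging proves \eqref{eq:lower}.

\section{Cooling sequences}\label{app:C}

After the flash, the conditional mean obeys a known, controllable linear equation. A force $F$ linear in this mean can bring it to zero by the end of the sequence. Then $2n+1=E(\tau)$, and any trial function $y$ in \eqref{eq:var} gives an upper bound. In this appendix $t=0$ is the center of the flash.

\paragraph{Matching.}
When $L=1$, the matrix $M=\mathrm{Re}(\xi\xi^\dagger)$ has unit determinant and fixes $(f,\dot f)$ up to a phase. In the dark, $K=1$ rotates $M$. Starting from the identity, $K=-1$ for a time $s$ gives $|f|^2=\cosh2s$ and $\tr M=2\cosh2s$. We can therefore reach the matrix of $(u,\dot u)$ from the identity in two intervals. An inverted interval sets the trace, and a confining interval shorter than $\pi$ sets the axes. They contribute at most $\mu/4+\pi\mu/2\le2\mu$ to $\int|f|^2$. In the reverse order, two such intervals take any $M$ to the identity and contribute at most $2\tr M$.

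\paragraph{Proof of \eqref{eq:simple}.}
For steps 1--3 define
\[
h(t)=\begin{cases}\cos t,&|t|\le\pi/4,\\ e^{-(|t|-\pi/4)}/\sqrt2,&|t|\ge\pi/4.\end{cases}
\]
This solves $\ddot h+Kh=0$, and $\int_{-\infty}^\infty h^2=c_0$. Take $f=Gh+if_2$, with $y=i\cos t/(GN_e)$ during the flash and $y=0$ otherwise. Let $f_2=0$ during step 1. During step 2,
\[
f_2(t)=\frac1{GN_e}\int_{-\pi/4}^t\sin(t-t')\,\kappa(t')\cos t'\,dt' .
\]
This function is nondecreasing. Because $\kappa$ is even, $f_2=\dot f_2=1/(\sqrt2G)$ at $t=\pi/4$. During step 3, $f_2=e^{t-\pi/4}/(\sqrt2G)$. That step therefore ends with $f=e^{i\pi/4}$ and $\dot f=if$, so $M$ is the identity and the matching applies.

The terms of \eqref{eq:var} are bounded as follows:
\begin{itemize}
\item The initial term is at most $\mu\nu_0G^2e^{-2t_1}$.
\item The imprecision term is $\int\kappa|y|^2=1/(G^2N_e)$.
\item The recoil term is $1/4\eta$ times $\int\kappa|f|^2\le\kappa_0G^2/4+G^2N_e+N_f/(2G^2)$.
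\item Steps 1--3 give $\int G^2h^2\le c_0G^2-\frac14$ and $\int f_2^2\le\frac14+(\pi-1)/(4G^2)$. Including the matching, $\int|f|^2\le c_0G^2+3\mu$.
\end{itemize}
Their sum is at most $G^2a_1+a_2/G^2+3\mu D$, which proves \eqref{eq:simple}.

\paragraph{Proof of \eqref{eq:upper}.}
Start from $(h,\dot h)=(1,0)$ at $t=0$, and choose $K=1$ while $(h,\dot h)$ is in sector I and $K=-1$ while it is in sector II. The resulting $K$ is periodic for $t>0$, with period $t_p=\alpha_s+\artanh\zeta$. Since $\dot h^2+h^2$ is conserved in I and $\dot h^2-h^2$ in II,
\[
h(t+t_p)=-\rho\,h(t),\qquad \rho^2=\frac{1-\zeta^2}{1+\zeta^2}.
\]
Such self-similar switching is reminiscent of Fuller's problem \cite{Fuller}. Equality holds in \eqref{eq:hjb}, so $\int_0^\infty h^2=V(1,0)=c/2$. Extend $K$ and $h$ evenly to $t<0$.

The Floquet multipliers are $-\rho$ and $-1/\rho$. With $\beta=\ln(1/\rho)/t_p$, the pair $(h,\dot h)$ is therefore $O(e^{-\beta|t|})$. The solution $\tilde h$ with initial data $(0,1)$ at $t=0$ is $O(e^{\beta t})$ for $t>0$, as is its derivative.

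Run this waveform from a large negative time, without a guide beam. Apply a short symmetric flash of dose $N$ at $t=0$, and stop when $e^{\beta t}=G$. Use the same trial $y$ as before, so that $f=Gh$ before the flash and $f=Gh+i\tilde h/G$ after it. Both $\int\tilde h^2/G^2$ and the final $\tr M$ are bounded by numerical constants. Matching to $(u,\dot u)$ through the identity then adds at most a constant times $\mu$ to $\int|f|^2$. For a sufficiently early start and a sufficiently short flash, \eqref{eq:var} gives
\[
2n+1\le G^2\Big(cD+\frac N{4\eta}\Big)+\frac1{NG^2}+2C\mu D+2\epsilon .
\]
Choosing $G^2=1/(N\nu_*)\ge1$ makes each of the first two terms equal to $\nu_*$. This proves \eqref{eq:upper}.

\paragraph{Proof of \eqref{eq:guide}.}
Apply \eqref{eq:var} up to any time $t$ in step 1, with $f(t')=se^{-s}$ and $s=t-t'$. The final values are $f=0$ and $\dot f=-1$, so $E=\Sigma_{xx}(t)$. Equation~\eqref{eq:f} gives $\kappa_0y=-2e^{-s}$. Thus $\int\kappa_0|y|^2\le2/\kappa_0$ and $\int f^2\le\frac14$. The initial term is at most $\mu\nu_0[s^2+(1-s)^2]e^{-2s}\le\mu\nu_0$. Adding the three contributions gives \eqref{eq:guide}.

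\begin{thebibliography}{99}\small
\bibitem{Bose} S. Bose et al., Phys. Rev. Lett. \textbf{119}, 240401 (2017); C. Marletto and V. Vedral, ibid.\ \textbf{119}, 240402 (2017).
\bibitem{Margalit} Y. Margalit et al., Sci. Adv. \textbf{7}, eabg2879 (2021).
\bibitem{Magrini} L. Magrini et al., Nature \textbf{595}, 373 (2021); F. Tebbenjohanns et al., ibid.\ \textbf{595}, 378 (2021).
\bibitem{Dania} L. Dania et al., Phys. Rev. Research \textbf{3}, 013018 (2021).
\bibitem{Jin} Y. Jin et al., Nat. Commun. \textbf{15}, 5063 (2024).
\bibitem{Hsu} J.-F. Hsu, P. Ji, C. W. Lewandowski and B. D'Urso, Sci. Rep. \textbf{6}, 30125 (2016).
\bibitem{Feldman} O. Feldman, B. B. Shultz, M. Muretova, O. Dobkowski, Y. Japha, D. Grosswasser and R. Folman, arXiv:2508.14687 (2025).
\bibitem{Rahman} A. T. M. A. Rahman et al., Sci. Rep. \textbf{6}, 21633 (2016).
\bibitem{Frangeskou} A. C. Frangeskou et al., New J. Phys. \textbf{20}, 043016 (2018).
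\bibitem{Doherty} A. C. Doherty and K. Jacobs, Phys. Rev. A \textbf{60}, 2700 (1999).
\bibitem{Vanner} M. R. Vanner et al., Proc. Natl. Acad. Sci. USA \textbf{108}, 16182 (2011); M. R. Vanner, J. Hofer, G. D. Cole and M. Aspelmeyer, Nat. Commun. \textbf{4}, 2295 (2013).
\bibitem{Szorkovszky} A. Szorkovszky, A. C. Doherty, G. I. Harris and W. P. Bowen, Phys. Rev. Lett. \textbf{107}, 213603 (2011).
\bibitem{Warszawski} P. Warszawski, A. Szorkovszky, W. P. Bowen and A. C. Doherty, arXiv:1811.08444 (2018).
\bibitem{Delaney} R. D. Delaney, A. P. Reed, R. W. Andrews and K. W. Lehnert, arXiv:1903.02151 (2019).
\bibitem{Skrabulis} M. Skrabulis et al., arXiv:2601.19392 (2026).
\bibitem{Weiss} T. Weiss et al., Phys. Rev. Lett. \textbf{127}, 023601 (2021).
\bibitem{Tomassi} G. F. M. Tomassi et al., arXiv:2503.20707 (2025).
\bibitem{Kremer} O. Schmitt Kremer, L. Dania, L. Novotny and M. Frimmer, arXiv:2609.12833 (2026).
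\bibitem{Dago} S. Dago et al., arXiv:2410.17253 (2024).
\bibitem{Stefanatos} D. Stefanatos, J. Ruths and J.-S. Li, Phys. Rev. A \textbf{82}, 063422 (2010).
\bibitem{Sabbagh} R. Sabbagh, O. Movilla Miangolarra, A. N. Jordan and T. T. Georgiou, arXiv:2611.00410 (2026).
\bibitem{Odajima} H. Odajima, R. Honma, A. Dechant and T. Van Vu, arXiv:2612.38915 (2026).
\bibitem{Leibfried} D. Leibfried, R. Blatt, C. Monroe and D. Wineland, Rev. Mod. Phys. \textbf{75}, 281 (2003).
\bibitem{Epstein} P. S. Epstein, Phys. Rev. \textbf{23}, 710 (1924).
\bibitem{Tebbenjohanns} F. Tebbenjohanns, M. Frimmer and L. Novotny, Phys. Rev. A \textbf{100}, 043821 (2019).
\bibitem{Seta} G. P. Seta, L. Devaud, L. Dania, L. Novotny and M. Frimmer, arXiv:2512.11633 (2025).
\bibitem{Kalman} R. E. Kalman and R. S. Bucy, J. Basic Eng. \textbf{83}, 95 (1961).
\bibitem{Fuller} A. T. Fuller, Relay control systems optimized for various performance criteria, Proc. First IFAC Congress, Moscow (1960).
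\end{thebibliography}

\end{document}
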